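\documentclass[letterpaper, 10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\ehr}{\mathfrak{L}}
\newcommand*{\bnd}{\mathfrak{b}}
\newcommand*{\intr}{\mathfrak{I}}
\newcommand*{\A}{\mathfrak{A}}
\DeclareMathOperator{\conv}{Conv}
\DeclarePairedDelimiter{\floors}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\prof}{\langle}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmPIPs}{Theorem \ref{thm:PIPs}}
\newtheorem*{thmPeriods}{Theorem \ref{thm:Periods}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Ehrhart quasi-period collapse in thickened paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
   In 2015, McAllister and Moriarity showed that the constant and
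   linear coefficients of the Ehrhart quasi-polynomial of a convex
   rational polygon can have any two minimum periods.  We give a
   short proof by thickening a path with at most four edges.  The
   whole computation is a count of the integers in a list of
   fractions.  Thickening also gives a direct proof of their
   theorem on polygons that have an Ehrhart polynomial and fewer
   than three boundary lattice points.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{rational polygon} we mean a two-dimensional convex
polygon $P \subseteq \R^{2}$ with vertices in $\Q^{2}$.  It is
\emph{integral} if its vertices lie in $\Z^{2}$.  For a bounded
set $X \subseteq \R^{2}$ and an integer $n \ge 1$, put
$\ehr_{X}(n) \coloneqq \lvert nX \cap \Z^{2} \rvert$.  Ehrhart
\cite{Ehr1962} proved that, for a rational polygon $P$,
\begin{equation*}
   \ehr_{P}(n) = c_{P,0}(n) + c_{P,1}(n)\, n + c_{P,2}(n)\, n^{2}
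\end{equation*}
with periodic functions $c_{P,i} \colon \Z \to \Q$.  These
functions are unique, since a polynomial is determined by its
values on an infinite arithmetic progression.  Their minimum
periods form the \emph{period sequence} $(s_{0}, s_{1}, s_{2})$ of
$P$.  As $c_{P,2}$ is the area $\A_{P}$, we always have
$s_{2} = 1$.  Background may be found in \cite{BecRob2007}.

This note gives simpler proofs of both main results of McAllister
and Moriarity \cite{McAMor2017}.  The first concerns
\emph{pseudo-integral polygons}, or \emph{PIPs}: rational polygons
$P$ for which $\ehr_{P}$ is a polynomial.  Let $\intr_{P}$ and
$\bnd_{P}$ count the interior and the boundary lattice points of
$P$.  Integral polygons are PIPs with $\bnd_{P} \ge 3$, and Scott
\cite{Sco1976} found all of their pairs $(\intr_{P}, \bnd_{P})$.
The following theorem settles the range $\bnd_{P} < 3$.

\begin{thm}[{McAllister--Moriarity \cite[Theorem 1.2]{McAMor2017}}]
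   \label{thm:PIPs}
   Let $I \ge 0$ and $0 \le b \le 2$ be integers.  Some PIP $P$
   has $(\intr_{P}, \bnd_{P}) = (I, b)$ if and only if $I \ge 1$
   and $b \ge 1$.
\end{thm}

In \cite{McAMor2017}, the examples with $b = 2$ are built from a
triangle shown to be a PIP by McAllister and Woods \cite{MW2005}.
Those with $b = 1$ are obtained from a semi-open triangle by a
sequence of piecewise unimodular maps.  Bohnert
\cite[Section 3]{Boh2024} later gave triangles of denominators $2$
and $3$ for the two cases.  The examples that we use are his, up
to lattice automorphisms.  Recently, Lis \cite{Lis2026} showed
that every pair with $I \ge 2$ and $b \ge 1$ occurs, relying on
Theorem~\ref{thm:PIPs} for $b = 1$.

The second result, which is our main concern, classifies period
sequences.  McMullen \cite{McM1978} bounded each $s_{i}$ in terms
of the affine spans of the $i$-dimensional faces, and Beck, Sam,
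and Woods \cite{BSW2008} realized the sequences $(r, s, 1)$ in
which $s$ divides $r$.  In fact, no relation between $r$ and $s$
is needed.

\begin{thm}[{McAllister--Moriarity \cite[Theorem 1.4]{McAMor2017}}]
   \label{thm:Periods}
   Every triple $(r, s, 1)$ of positive integers is the period
   sequence of a rational polygon.
\end{thm}

The original proof realizes $(1, s, 1)$ by cutting a heptagon into
four pieces, moving two of them by unimodular maps, and correcting
for an overlap.  It then realizes $(r, 1, 1)$ by a triangle, using
McMullen's theorem and the poles of a generating function, and
glues the two polygons together.  McAllister and Rochais
\cite[Section 2]{McARoc2018} give a condensed account of the
heptagon, in which the key cancellation is quoted from
\cite{McAMor2017}.

We instead produce both periods on a path, where the lattice
points can be read off, and then thicken the path into a convex
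polygon.  Thickening changes only the coefficient of $n^{2}$.  The
resulting proof of Theorem~\ref{thm:Periods} treats all $r$ and
$s$ at once, gives the quasi-polynomial in closed form, and uses
no outside result.

Some of the ingredients have appeared before.  Thickening rests on
the fact that a half-open interval of integer length $a$ contains
$a$ integers.  Lis \cite[Lemma 3.3]{Lis2026} applies this fact row
by row to remove a boundary point from a PIP.  An edge at height
$1/s$, and a pair of segments that add up to a lattice segment,
both occur in the heptagon argument of \cite{McAMor2017}.  The
general idea of explaining period collapse by reassembling an
integral object comes from \cite{MW2005, HaaMcA2008}.  Here the
only object reassembled is a segment.

Section~\ref{sec:Thickening} describes the thickening.
Sections~\ref{sec:PIPs} and~\ref{sec:Periods}, which are
independent of each other, prove Theorems~\ref{thm:PIPs}
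and~\ref{thm:Periods}.

\section{Piecewise linear thickenings}
\label{sec:Thickening}

All of our polygons will be given by their lower and upper
boundaries, for which we use the following notation.

\begin{defn}
   Let $m$ be a positive integer.  A \emph{profile} is a function
   $f \colon [0, m] \to \R$ that is rational at the integers and
   affine on each interval $[k, k+1]$, $k = 0, \dotsc, m-1$.  We
   write $f = \prof{f(0), \dotsc, f(m)}$.  A \emph{margin} is a
   profile $w$ such that $w(0), \dotsc, w(m)$ are nonnegative
   integers and $w(0) = w(m) = 0$.  For profiles $f \le g$, put
   \begin{equation*}
      R(f, g) \coloneqq
      \{ (x, y) : 0 \le x \le m,\ f(x) \le y \le g(x) \}.
   \end{equation*}
\end{defn}

Thus $R(f, f)$ is the graph of $f$.  If $f$ is convex, $g$ is
concave, and $f \ne g$, then $R(f, g)$ is a rational polygon.  The
lemma below makes no convexity assumption.

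\begin{lem}
   \label{lem:Thickening}
   Let $f \le g$ be profiles and let $u, v$ be margins, all on
   $[0, m]$.  Then
   \begin{equation*}
      \ehr_{R(f - u,\, g + v)}(n)
      = \ehr_{R(f, g)}(n) + n^{2} \int_{0}^{m} (u + v)
      \qquad \text{for all integers $n \ge 1$.}
   \end{equation*}
\end{lem}

\begin{proof}
   For any profile $h$, write $h_{n}(x) \coloneqq n\, h(x/n)$.
   The column of $nR(f, g)$ over an integer $x \in [0, mn]$ is the
   interval $[f_{n}(x), g_{n}(x)]$.  Passing to $nR(f-u, g+v)$
   extends it by two half-open intervals, of lengths $u_{n}(x)$
   and $v_{n}(x)$.  These lengths are integers, because $u_{n}$
   and $v_{n}$ vanish at $0$ and are affine with integer slope
   between consecutive integers.  The column therefore gains
   exactly $u_{n}(x) + v_{n}(x)$ lattice points.  Since
   $u_{n} + v_{n}$ vanishes at $0$ and at $mn$, the trapezoid
   rule, which is exact here, gives the total gain as
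   \begin{equation*}
      \sum_{x=0}^{mn} \bigl( u_{n}(x) + v_{n}(x) \bigr)
      = \int_{0}^{mn} (u_{n} + v_{n})
      = n^{2} \int_{0}^{m} (u + v). \qedhere
   \end{equation*}
\end{proof}

We keep the notation $h_{n}$ in what follows.

\section{Constructing PIPs with few boundary points}
\label{sec:PIPs}

We begin with Theorem~\ref{thm:PIPs}, whose statement we repeat.
The examples are thickenings of one segment and of one triangle.

\begin{thmPIPs}
   Let $I \ge 0$ and $0 \le b \le 2$ be integers.  Some PIP $P$
   has $(\intr_{P}, \bnd_{P}) = (I, b)$ if and only if $I \ge 1$
   and $b \ge 1$.
\end{thmPIPs}

\begin{proof}
   Let $I \ge 1$, and let $v$ be the margin $\prof{0, 1, 0}$,
   whose integral is $1$.

   For $b = 2$, take $f = \prof{0, \frac{1}{2}, 1}$.  Its graph is
   the segment from $(0,0)$ to $(2,1)$, whose $n$th dilate has
   $n + 1$ lattice points.  By Lemma~\ref{lem:Thickening}, the
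   triangle
   \begin{equation*}
      P = R(f, f + Iv)
        = \conv \{ (0,0),\, (2,1),\, (1, I + \tfrac{1}{2}) \}
   \end{equation*}
   has $\ehr_{P}(n) = In^{2} + n + 1$.  Its lattice points are two
   vertices and the $I$ interior points $(1,1), \dotsc, (1, I)$.

   For $b = 1$, take $f = \prof{0, -\frac{1}{6}, -\frac{1}{3}}$
   and $g = \prof{0, \frac{1}{3}, -\frac{1}{3}}$.  Then
   $f_{n}(x) = -x/6$ and $g_{n}(x) = x/3 - \max(0, x - n)$.  So
   the column of $nR(f,g)$ over an integer $x \in [0, 2n]$ has
   $a(x) - \max(0, x - n)$ lattice points, where
   $a(x) \coloneqq 1 + \floors{x/3} + \floors{x/6}$.  The values
   $a(1), \dotsc, a(6)$ are $1, 1, 2, 2, 2, 4$, and
   $a(x + 6) = a(x) + 3$.  Hence $a(2k-1) + a(2k) = 2k$ for all
   $k \ge 1$, and
   \begin{equation*}
      \ehr_{R(f,g)}(n)
      = 1 + \sum_{k=1}^{n} 2k - \sum_{k=1}^{n} k
      = \tfrac{1}{2} n^{2} + \tfrac{1}{2} n + 1.
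   \end{equation*}
   By Lemma~\ref{lem:Thickening}, the triangle
   \begin{equation*}
      P = R\bigl(f, g + (I-1)v\bigr)
        = \conv \{ (0,0),\, (2, -\tfrac{1}{3}),\,
                   (1, I - \tfrac{2}{3}) \}
   \end{equation*}
   is a PIP.  Its lattice points are one vertex and the $I$
   interior points $(1, 0), \dotsc, (1, I-1)$.

   For the converse we use the standard reciprocity argument
   (compare \cite[Theorem 3.1]{MW2005}).  Let $P$ be a PIP, and
   choose an integer $D \ge 1$ such that $DP$ is integral.  Pick's
   theorem \cite[Theorem 2.8]{BecRob2007}, applied to $nDP$, gives
   $\ehr_{P}(Dn) = \A_{P} D^{2} n^{2} + \frac{1}{2} \bnd_{DP}\, n
   + 1$.  As $\ehr_{P}$ is a polynomial, it follows that
   $\ehr_{P}(n) = \A_{P} n^{2} + cn + 1$ with $c > 0$.
   Ehrhart--Macdonald reciprocity \cite[Theorem 4.1]{BecRob2007}
   says that the Ehrhart quasi-polynomial of a rational polygon
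   $P$ takes the value $\intr_{nP}$ at $-n$ for $n \ge 1$.
   Therefore
   \begin{align*}
      \bnd_{P} &= \ehr_{P}(1) - \ehr_{P}(-1) = 2c > 0, \\
      2\intr_{P} + \bnd_{P}
      &= \ehr_{P}(1) + \ehr_{P}(-1) = 2\A_{P} + 2 > 2.
   \end{align*}
   Thus $\bnd_{P} \ge 1$, and $\bnd_{P} \le 2$ forces
   $\intr_{P} \ge 1$.
\end{proof}

\section{Prescribing the periods of the coefficients}
\label{sec:Periods}

We now turn to period sequences.

\begin{thmPeriods}
   Every triple $(r, s, 1)$ of positive integers is the period
   sequence of a rational polygon.
\end{thmPeriods}

The path that we thicken is shown in Figure~\ref{fig:Path}.  To
obtain it, cut the segment from $(0,0)$ to $(s, 1)$ at height
$1/s$, insert a horizontal edge of length $1$ at the cut, and
append an edge that rises by $1/r$.  The inserted edge supplies
the period $s$, and the appended edge supplies the period $r$.

\begin{figure}[ht]
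   \begin{tikzpicture}[scale=1.35]
      \draw[gray!40] (0,0) grid (5,1.7);
      \draw[very thick] (0,0) -- (1,1/3);
      \draw[very thick, dashed] (1,1/3) -- (2,1/3);
      \draw[very thick] (2,1/3) -- (4,1);
      \draw[very thick, dashed] (4,1) -- (5,3/2);
      \fill (0,0) circle (1.3pt) node[left] {$(0,0)$};
      \fill (1,1/3) circle (1.3pt) node[above] {$(1,\frac{1}{s})$};
      \fill (2,1/3) circle (1.3pt) node[above] {$(2,\frac{1}{s})$};
      \fill (4,1) circle (1.3pt) node[above left] {$(s+1,1)$};
      \fill (5,3/2) circle (1.3pt)
         node[right] {$(s+2,1+\frac{1}{r})$};
   \end{tikzpicture}
   \caption{The graph of $f$ for $r = 2$ and $s = 3$.  The solid
   edges are the two pieces of a lattice segment.}
   \label{fig:Path}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:Periods}]
   Put $m = s + 2$, and let $f$ be the profile whose graph joins
   the points
   \begin{equation*}
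      (0, 0), \quad (1, \tfrac{1}{s}), \quad (2, \tfrac{1}{s}),
      \quad (s+1, 1), \quad (s+2, 1 + \tfrac{1}{r})
   \end{equation*}
   in order.  Let $w$ be the margin with $w(k) = k(m - k)$ for
   $k = 0, \dotsc, m$, and set
   \begin{equation*}
      P \coloneqq R(f - w, f + w).
   \end{equation*}
   At each of $1, \dotsc, m-1$, the slope of $w$ drops by $2$,
   while the slope of $f$, which stays in $[0,1]$, changes by at
   most $1$.  Hence $f - w$ is convex, $f + w$ is concave, and $P$
   is a rational polygon.  Its area is $\A_{P} = 2\int_{0}^{m} w$.

   As $x$ runs through $0, 1, \dotsc, mn$, the height $f_{n}(x)$
   of the dilated path runs through
   \begin{equation*}
      \underbrace{\tfrac{0}{s}, \tfrac{1}{s}, \dotsc,
         \tfrac{n}{s}}_{n+1 \text{ terms}}, \quad
      \underbrace{\tfrac{n}{s}, \dotsc,
         \tfrac{n}{s}}_{n \text{ terms}}, \quad
      \underbrace{\tfrac{n+1}{s}, \dotsc,
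         \tfrac{sn}{s}}_{(s-1)n \text{ terms}}, \quad
      \underbrace{n + \tfrac{1}{r}, \dotsc,
         n + \tfrac{n}{r}}_{n \text{ terms}},
   \end{equation*}
   and $\ehr_{R(f,f)}(n)$ is the number of integer terms in this
   list.  The first and third blocks together consist of the
   fractions $j/s$ with $0 \le j \le sn$, so they contribute
   $n + 1$.  The second block contributes $\delta(n)\, n$, where
   $\delta(n)$ is $1$ if $s \mid n$ and $0$ otherwise.  The fourth
   contributes $\floors{n/r}$.  By Lemma~\ref{lem:Thickening},
   \begin{equation*}
      \ehr_{P}(n)
      = \A_{P} n^{2} + (n + 1) + \delta(n)\, n + \floors{n/r}.
   \end{equation*}
   That is,
   \begin{equation*}
      c_{P,0}(n) = 1 + \floors{\tfrac{n}{r}} - \tfrac{n}{r}, \qquad
      c_{P,1}(n) = 1 + \tfrac{1}{r} + \delta(n), \qquad
      c_{P,2}(n) = \A_{P}.
   \end{equation*}
   The function $c_{P,0}$ is $r$-periodic and equals $c_{P,0}(0)$
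   only at multiples of $r$, so its minimum period is $r$.  For
   the same reason, the minimum period of $c_{P,1}$ is $s$.
\end{proof}

The polygon above has $2s + 4$ vertices, but only because we chose
the margin that is quickest to write down.  Since $f$ can bend
only at $1$, $2$, and $s+1$, the same proof works with
\begin{equation*}
   w(x) = \sum_{k \in \{1,\, 2,\, s+1\}}
          \min\bigl( (m-k)x,\ k(m-x) \bigr),
\end{equation*}
whose slope drops by $m$ at those points and changes nowhere else.
The polygon then has at most eight vertices.

\end{document}
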